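\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\FF}{\mathbb{F}}
\DeclareMathOperator{\AG}{AG}

\title{A short proof of the sharp quadratic $\chi$-binding bound\\
for powers of bipartite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sadhukhan and Sahoo proved that, for each $r\geq 2$, the optimal $\chi$-binding
function for $r$th powers of bipartite graphs has quadratic order. We give a short,
self-contained proof by carrying out their random splitting of lines in an affine
plane instead of a projective plane. Parallel classes then bound the cliques outside
the point set deterministically, and a single count handles every $r\geq 2$.
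\end{abstract}

\noindent\textbf{Mathematics Subject Classification (2020).} 05C12, 05C15, 05D40.

\noindent\textbf{Keywords.} graph powers, $\chi$-boundedness, bipartite graphs,
affine planes.

\section{Introduction}

The \emph{chromatic number} $\chi(G)$ of a graph $G$ is the least number of
independent sets that cover its vertices, and the \emph{clique number} $\omega(G)$ is
the largest number of pairwise adjacent vertices. A function $f$ is
\emph{$\chi$-binding} for a class of graphs if every member $G$ satisfies
$\chi(G)\leq f(\omega(G))$. Which classes have such a function, and how slowly it can
grow, are the subject of the survey~\cite{SS20}.

We consider this question for graph powers (Definition~\ref{def:power}); for
background on coloring them, see Alon and Mohar~\cite{AM} and Cranston~\cite{Cr}.
Greedy coloring shows that $\chi(G^2)\leq\omega(G^2)^2$ for every graph $G$.
Chakraborty, Chandran, Jacob and Pillai~\cite{CCJP} found squares of bipartite graphs
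with $\chi=\Omega(\omega^2/\log\omega)$ and asked whether a subquadratic upper bound
holds. Sadhukhan and Sahoo~\cite{SaSa} showed that it does not, either for squares or
for any higher power.

\begin{theorem}[Sadhukhan and Sahoo]\label{thm:main}
Let $r\geq 2$ be a fixed integer, and let $f_r(t)$ be the supremum of $\chi(G^r)$ over
all bipartite graphs $G$ with $\omega(G^r)\leq t$. Then $f_r(t)=\Theta_r(t^2)$.
\end{theorem}

The difficulty lies in the lower bound. The proof in~\cite{SaSa} splits each line of a
projective plane at random into a large and a small piece, and subdivides the
resulting incidence graph. It makes three probabilistic estimates: for independent
sets of points, for cliques of points, and for cliques of pieces of lines. It then
treats $r=2$, $r=3$ and $r\geq 4$ separately, the last by a case analysis of
$4$-cycles.

Our simplification comes from one observation. In an \emph{affine} plane of order $q$,
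however the lines are split, pairwise intersecting pieces have distinct directions, so
there are at most $q+1$ of them. This replaces the third probabilistic estimate. It
also reduces the analysis of the subdivision vertices to a short count, and no
distinction between values of $r$ remains.

The biased splitting, the use of subdivisions and the upper bound are all due
to~\cite{SaSa}, and our two union bounds are adapted from the first two estimates
there. Random partitions of the lines of an affine plane were used earlier in Ramsey
theory by Dudek, Retter and R\"odl~\cite{DRR}, who built on~\cite{DR,Wo}. Our count of
subdivision vertices bounds a strong clique in a particular $C_4$-free graph; general
linear bounds of this kind were proved in~\cite{CKP,CCKP}. None of these results is
assumed below.

\section{Preliminaries}

Graphs are finite and simple. We write $\alpha(G)$ for the independence number of $G$
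and $G[X]$ for the subgraph induced on $X$. The \emph{ball} of radius $s$ about a
vertex consists of all vertices at distance at most $s$ from it.

\begin{definition}[Graph power]\label{def:power}
The graph $G^r$ is obtained from $G$ by joining every two distinct vertices whose
distance is at most $r$.
\end{definition}

Throughout, $r\geq 2$ and $L=\lfloor r/2\rfloor$, so that
\begin{equation}\label{eq:L}
2L\leq r\leq 2L+1<4L.
\end{equation}

\begin{definition}[The affine plane $\AG(2,q)$]
For a prime power $q$, the \emph{points} of $\AG(2,q)$ are the $q^2$ elements of
$P=\FF_q^2$. A \emph{direction} is a one-dimensional subspace of $\FF_q^2$, and its
cosets are the \emph{lines} in that direction.
\end{definition}

\begin{lemma}\label{lem:plane}
There are $q+1$ directions, and the lines in each direction partition $P$ into $q$
sets of size $q$. Exactly one line passes through any two distinct points.
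\end{lemma}

\begin{proof}
There are $(q^2-1)/(q-1)$ one-dimensional subspaces, and each has $q$ cosets of size
$q$. The only line through distinct points $x$ and $y$ is $x+\FF_q(y-x)$.
\end{proof}

\section{Upper bound for powers of bipartite graphs}

We start with the easy half of Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:upper}
If $G$ is bipartite and $\omega(G^r)\leq t$, then $\chi(G^r)\leq 2t^2$.
\end{lemma}

\begin{proof}
A ball of radius $L$ in $G$ is a clique of $G^r$, so it has at most $t$ vertices. The
ball of radius $2L$ about $v$ is covered by the balls of radius $L$ whose centers are
within distance $L$ of $v$, so it has at most $t^2$ vertices. If two vertices on the
same side of $G$ are adjacent in $G^r$, their distance in $G$ is even and hence at
most $2L$. Each side therefore induces a subgraph of $G^r$ of maximum degree less than
$t^2$. Color the two sides greedily from disjoint sets of $t^2$ colors.
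\end{proof}

\section{Lower bound for all powers of bipartite graphs}

In this section we find bipartite graphs whose $r$th powers have chromatic number
$\Omega(q^2)$ and clique number $O(rq)$. They are subdivided incidence graphs of the
following random set system.

\medskip
\noindent\emph{Construction.}
Put $\rho=q^{-5/6}$. Independently for each line $\ell$ of $\AG(2,q)$ and each point
$x\in\ell$, give the pair $(x,\ell)$ the label $1$ with probability $\rho$ and the
label $0$ otherwise. The labels divide each line into two sets of points. The nonempty
sets arising in this way are called \emph{blocks}. Let $H$ be the graph on $P$ in
which two distinct points are adjacent when some block contains both, that is, when
they have the same label on the line through them.
\medskip

The first lemma holds whatever the labels are.

\begin{lemma}\label{lem:blocks}
Each block has at most $q$ points, and distinct blocks share at most one point. A
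family of pairwise intersecting blocks has at most $q+1$ members.
\end{lemma}

\begin{proof}
Each block lies in a line, distinct blocks cut from the same line are disjoint, and
distinct lines share at most one point. This gives the first sentence. The blocks cut
from the lines of one direction are pairwise disjoint, so each of the $q+1$ directions
contributes at most one block to a pairwise intersecting family.
\end{proof}

Randomness is needed only to control $H$.

\begin{lemma}\label{lem:random}
With probability tending to $1$ as $q\to\infty$, we have $\alpha(H)\leq 5$ and
$\omega(H)<2q$.
\end{lemma}

\begin{proof}
Fix a set of six points. If three of them lie on a line, then two have the same label
on that line, and the set is not independent. Otherwise its $15$ pairs lie on $15$
different lines, so they are nonadjacent independently, each with probability
$2\rho(1-\rho)\leq 2\rho$. By the union bound,
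\[
\Pr[\alpha(H)\geq 6]\leq q^{12}(2\rho)^{15}=2^{15}q^{-1/2}\longrightarrow 0.
\]

Next fix a set $S$ of $2q$ points, and choose a point $x_\ell\in S\cap\ell$ on each
line $\ell$ that meets $S$. Consider the pairs $(x,\ell)$ with $x\in S\cap\ell$ and
$x\neq x_\ell$. Each direction has only $q$ lines and so supplies at least $2q-q=q$
such pairs; hence there are at least $q^2$ in all. For $S$ to be a clique, each of
these pairs $(x,\ell)$ must have the same label as $(x_\ell,\ell)$. Conditional on the
labels of all the pairs $(x_\ell,\ell)$, these events are independent, and each has
probability at most $\max\{\rho,1-\rho\}$, which is $1-\rho$ for large $q$. There are
at most $q^{4q}$ choices of $S$, so
\[
\Pr[\omega(H)\geq 2q]\leq q^{4q}(1-\rho)^{q^2}
\leq\exp\bigl(4q\ln q-q^{7/6}\bigr)\longrightarrow 0.\qedhere
\]
\end{proof}

We now pass from the blocks to a bipartite graph.

\begin{theorem}\label{thm:lower}
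There is a positive integer $q_0$ such that, for every prime power $q\geq q_0$ and
every $r\geq 2$, some bipartite graph $G$ satisfies
\[
\chi(G^r)\geq \frac{q^2}{5}\qquad\text{and}\qquad\omega(G^r)\leq(2L+1)q.
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:random}, for all large $q$ we can fix labels with $\alpha(H)\leq 5$
and $\omega(H)<2q$. Let $\Gamma$ be the bipartite graph with the points on one side,
the blocks on the other, and an edge $xB$ whenever $x\in B$. Obtain $G$ by subdividing
every edge of $\Gamma$ into a path of length $L$; when $L=1$, this means $G=\Gamma$.
Subdividing multiplies by $L$ all cycle lengths and all distances between vertices of
$\Gamma$. In particular, $G$ is bipartite.

Two distinct vertices on the same side of $\Gamma$ have distance $2L$ in $G$ if they
have a common neighbor in $\Gamma$, and distance at least $4L$ otherwise.
By~\eqref{eq:L}, it follows that $G^r[P]=H$, and that two blocks are adjacent in $G^r$
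exactly when they intersect. Thus
\[
\chi(G^r)\geq\chi(H)\geq |P|/\alpha(H)\geq q^2/5.
\]

Let $K$ be a clique of $G^r$. It contains at most $2q-1$ points and, by
Lemma~\ref{lem:blocks}, at most $q+1$ blocks. To count its other vertices, let $F$ be
the set of edges of $\Gamma$ whose paths have an internal vertex in $K$. Then
\begin{equation}\label{eq:close}
x\in C\quad\text{or}\quad y\in B\qquad\text{for all }xB,\,yC\in F.
\end{equation}
Indeed, if both fail, then $\{x,B\}$ and $\{y,C\}$ are disjoint and no edge of
$\Gamma$ joins them, so they are at distance at least $2L$ in $G$. An internal vertex
of one path is then at distance at least $1+2L+1>r$ from every internal vertex of the
other, which is impossible because $K$ is a clique.

By~\eqref{eq:close}, the blocks incident with edges of $F$ pairwise intersect, so
Lemma~\ref{lem:blocks} again shows that there are at most $q+1$ of them. At most one of
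them is incident with more than one edge of $F$. For if distinct blocks $B$ and $C$
both were, then, as $|B\cap C|\leq 1$, we could choose $xB,yC\in F$ with
$x,y\notin B\cap C$, contrary to~\eqref{eq:close}. So one block accounts for at most
$q$ edges of $F$, and at most $q$ further blocks account for one edge each. Hence
$|F|\leq 2q$. Since each path has $L-1$ internal vertices,
\[
|K|\leq(2q-1)+(q+1)+2q(L-1)=(2L+1)q.\qedhere
\]
\end{proof}

\begin{remark}
The constants improve as well. These graphs satisfy
$\chi(G^r)\geq\omega(G^r)^2/(45L^2)$, whereas the denominator in~\cite{SaSa} is $208$
for $r=2$ and $832L^2$ for $r\geq 3$.
\end{remark}

\section{Proof of the main theorem}

It remains to choose $q$ in terms of $t$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $t\geq 2q_0(r+1)$, and let $q$ be the largest power of $2$ not exceeding
$t/(r+1)$. Then $q>t/(2(r+1))\geq q_0$. The bipartite graph given by
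Theorem~\ref{thm:lower} has $\omega(G^r)\leq(r+1)q\leq t$ and $\chi(G^r)\geq q^2/5$.
Together with Lemma~\ref{lem:upper}, this gives
\[
\frac{t^2}{20(r+1)^2}\leq f_r(t)\leq 2t^2.\qedhere
\]
\end{proof}

\end{document}
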